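\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\makeatletter\@addtoreset{equation}{section}\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{{\bf An odd order theorem for set-theoretical solutions to the
Quantum Yang-Baxter Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etingof, Schedler and Soloviev proved that the structure group of a finite
nondegenerate set-theoretical solution $S$ is solvable when $S^2=id$. We
prove that it is also solvable when $S$ has odd order, and when $S$ is
indecomposable on a set of prime power cardinality. We construct
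counterexamples for all even exponents $m$ with $m/2$ composite. Thus, for
$m$ other than twice a prime, the identity $S^m=id$ forces solvability
exactly when $m$ is odd or $m=2$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set and let $S$ be a permutation of $X\times X$ with
$$
(S\times id)(id\times S)(S\times id)=(id\times S)(S\times id)(id\times S).
$$
The composition of $S$ with the flip is a set-theoretical solution to the
Quantum Yang-Baxter equation in the sense of Drinfeld \cite{Dr}.
Nondegenerate solutions were described in terms of groups by Etingof,
Schedler and Soloviev \cite{ESS} in the unitary case $S^2=id$, and by Lu, Yan
and Zhu \cite{LYZ} and Soloviev \cite{S} in general. The description involves
the structure group $G_X$, the derived structure group $A_X$, and a bijective
1-cocycle from the first to the second. Such data are now called a skew brace
\cite{GV}.

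A basic theorem of \cite{ESS} says that $G_X$ is solvable in the unitary
case. It has no counterpart in \cite{LYZ} or \cite{S}, and there are two
obstacles to finding one. First, a conjugacy class of any finite group is a
solution, so $A_X$ need not be solvable. Second, solvability does not pass
from $A_X$ to $G_X$. The assertion that it does was known as Byott's
conjecture, and it has recently been disproved. We refer to Byott \cite{By}
for the structure of minimal counterexamples, and to Damele \cite{Da} for the
present state of that problem and for sufficient conditions on the additive
group of a skew brace.

We ask how far the hypothesis $S^2=id$ can be relaxed. Our main result
(Theorem \ref{odd}) is that {\it $G_X$ and $A_X$ are solvable whenever $S$
has odd order}. It rests on a statement about finite groups (Theorem
\ref{class}): if a finite group is generated by a conjugacy class in which
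any two elements satisfy the braid relation of a given odd length, then its
commutator subgroup has a normal Sylow 2-subgroup. For a class of involutions
this follows from Glauberman's $Z^*$-theorem \cite{Gl}. The closest results
we know for elements of arbitrary order are the solvability theorems of
Fischer \cite{Fi} and Stein \cite{St}, where the class is assumed to be a
quasigroup under conjugation. Theorem \ref{odd} contains the Feit-Thompson
theorem as a special case. Our proof uses that theorem and the classification
of finite simple groups. We also observe (Theorem \ref{primepower}) that the
results of \cite{EGS} and \cite{By} together give solvability for all
indecomposable solutions of prime power cardinality.

The last part of the paper treats even exponents. For every even $m$ such
that $m/2$ is composite we find an indecomposable solution with $S^m=id$ and
non-solvable structure group. When $3\nmid m$ these examples have solvable
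$A_X$ (Theorem \ref{even}). This determines the exponents that force
solvability (Theorem \ref{final}), apart from $m=2\ell$ with $\ell\neq 3$
prime. We leave those cases open.

\section{Structure groups}
\subsection{Affine actions}

Throughout, a {\it solution} is a finite nondegenerate braided set $(X,S)$ as
in \cite{S}. We need the following results from Theorems 2.3--2.8 of that
paper and their proofs.

\begin{enumerate}
\item[(S1)] The permutation $S$ is conjugate to the derived solution
$S'(x,y)=(\phi(y,x),x)$. The group $A_X$ is generated by $X$ with relations
$\phi(y,x)=xyx^{-1}$. The group $G_X\ltimes A_X$ acts on $X$, and the natural
map $X\to A_X$ is equivariant.

\item[(S2)] There are a finite quotient $G$ of $G_X$ by an abelian subgroup,
a finite quotient $N$ of $A_X$ by a central subgroup, an action $*$ of $G$ on
$N$ by automorphisms, and a bijection $\pi:G\to N$ with
$\pi(gh)=(h^{-1}*\pi(g))\pi(h)$.

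\item[(S3)] Conversely, given such a bijective 1-cocycle $\pi:G\to N$, every
$G\ltimes N$-invariant subset $X\subset N$ carries an injective solution with
$\phi(y,x)=xyx^{-1}$, and $\pi^{-1}|_X$ extends to a homomorphism $G_X\to G$.
\end{enumerate}

Suppose in (S3) that $X$ generates $N$. Then $A_X$ is a central extension of
$N$. Also $G_X\to G$ is onto, since by the cocycle identity $\pi$ takes its
image to a set stable under left multiplication by $X$.

\begin{definition}
An action of a group $G$ on a group $N$ is affine if it has the form
$g\cdot n=c(g)\lambda_g(n)$ with $c(g)\in N$ and $\lambda_g\in\Aut(N)$. We
call $\lambda_g$ the linear part of $g$.
\end{definition}

Bijective 1-cocycles are the same thing as regular affine actions, via
$\lambda_g(n)=g*n$ and $c(g)=g*\pi(g)=\pi(g^{-1})^{-1}$. If $N_1\le N$ is
invariant under all $\lambda_g$, then $G(N_1)=\{g\mid c(g)\in N_1\}$ is a
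subgroup of $G$. It is transitive on $N_1$ when $G$ is transitive on $N$.

\begin{lemma}
\label{transfer}
Let a finite group $G$ act affinely and transitively on a solvable group $V$,
with solvable point stabilizer $G_0$. Assume that either $|V|$ is odd, or $V$
is a 2-group and $21\nmid|G_0|$. Then $G$ is solvable.
\end{lemma}
{\bf Proof:} We may assume that the action is faithful. If $V$ has an
invariant normal subgroup $V_1\neq 1,V$, apply induction to $G(V_1)$ acting
on $V_1$, and then to $G$ acting on $V/V_1$. If there is no such subgroup and
$G$ is not solvable, then by \cite[Theorem 3.7]{By} $V$ is a 2-group and
$GL_3(2)$ is a composition factor of $G$. Then $21$ divides $|G_0|$, contrary
to the assumption. $\blacksquare$

\subsection{Solutions of prime power cardinality}

A solution is {\it indecomposable} if $X$ is not a disjoint union of two
nonempty subsolutions. By \cite[Lemma 1]{EGS} this means that
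$G_X\ltimes A_X$ is transitive on $X$.

\begin{theorem}
\label{primepower}
If $(X,S)$ is indecomposable and $|X|$ is a power of a prime $p$, then $G_X$
and $A_X$ are solvable.
\end{theorem}
{\bf Proof:} Take $G$ and $N$ from (S2). The $A_X$-orbits on $X$ have equal
sizes, so $N$ is generated by conjugacy classes of $p$-power size. By
\cite[Theorem 4.2]{EGS}, the subgroup $K$ generated by one such class has
$K/O_p(K)$ abelian. Hence $N/O_p(N)$ is generated by abelian normal subgroups
and is nilpotent. Let $N_1/O_p(N)$ be its Sylow 2-subgroup. The group
$G(O_p(N))$ is a $p$-group, so $G(N_1)$ is solvable by Lemma \ref{transfer}.
The same lemma, applied to $N/N_1$, shows that $G$ is solvable.
$\blacksquare$

\section{Solutions of odd order}
\subsection{The odd order theorem}

In this section $m=2k+1$ is a fixed odd number.

\begin{theorem}
\label{odd}
If $(X,S)$ is a solution with $S^m=id$, then $G_X$ and $A_X$ are solvable.
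\end{theorem}

{\bf Example.} Let $X=K$ be a finite group and $S(x,y)=(xy^{-1}x,x)$. The map
$S$ multiplies both entries on the left by $xy^{-1}$ and preserves this
element, so its order is the exponent of $K$. The group $A_X$ induces on $K$
all the maps $y\mapsto xyx$. The subgroup of $K\times K$ generated by the
pairs $(x,x^{-1})$ is a central extension of the group that these maps
generate, and it projects onto $K$. So for these solutions Theorem \ref{odd}
says that groups of odd order are solvable.

\medskip
Theorem \ref{odd} will be deduced from the following result.

\begin{theorem}
\label{class}
Let a finite group $N$ be generated by a conjugation invariant subset $X$
such that
\begin{equation}
\label{braid}
(xy)^kx=(yx)^ky\quad\mbox{for all }x,y\in X.
\end{equation}
Then $N'$ has a normal Sylow 2-subgroup. In particular, $N$ is solvable by
\cite{FT}.
\end{theorem}

{\bf Proof of Theorem \ref{odd}.} Take $G$ and $N$ from (S2). On the image of
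$X$ in $N$ the map $S'$ induces $(x,y)\mapsto(xyx^{-1},x)$, whose square is
conjugation by $xy$. Comparing second entries in $(S')^m=id$ gives
$(xy)^kx(xy)^{-k}=y$, which is (\ref{braid}). So Theorem \ref{class} applies
to $N$. The group $G(O_2(N'))$ is a 2-group and $N'/O_2(N')$ has odd order,
so $G(N')$ is solvable by Lemma \ref{transfer}. Since all generators of $N$
are conjugate, $N/N'$ is cyclic. Therefore $G$ acts on $N/N'$ through a
solvable group, with kernel inside $G(N')$. Hence $G$ is solvable.
$\blacksquare$

\medskip
The rest of the section proves Theorem \ref{class}. Fix $x\in X$ and write
$$
x=us=su,\qquad H=C_N(x),
$$
where $u$ is the 2-part and $s$ is the odd part of $x$. We put
$x^g=g^{-1}xg$ and $\Delta(x,y)=(xy)^kx$.

\begin{lemma}
\label{basic}
(a) For $y\in X$, conjugation by $\Delta(x,y)$ interchanges $x$ and $y$. So
$\Delta(x,y)^2=(xy)^m$ commutes with both, and distinct elements of $X$ do
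not commute.

(b) Let $x\in U\le N$ and $D=\la X\cap U\ra$. Then $X\cap U$ is one conjugacy
class of $D$, $[U,x]=D'$ and $U=[U,x]\,C_U(x)$.

(c) No power of $x$ is conjugate in $N$ to a different element of $H$.

(d) Let $W$ be an $x$-invariant section of $N$. If $|W|$ is odd, then
$C_W(u)=C_W(x)$. If $W$ is a 2-group, then $C_W(s)=C_W(x)$.
\end{lemma}
{\bf Proof:} Part (a) is immediate from (\ref{braid}), and (b) follows from
(a).

(c) Let $h\in\la x\ra$ and $h^g\in H$. Both $x$ and $x^{g^{-1}}$ lie in
$C_N(h)$, so $x^{g^{-1}}=x^c$ with $c\in C_N(h)$. Then $cg\in H$ and
$h^g=h^{cg}=h$.

(d) Write $W=W_1/W_2$. After shrinking $W_1$ we may assume that $u$
(respectively $s$) centralizes $W$, and we must show that $x$ is central in
$W_1\la x\ra/W_2$. In the first case every inner automorphism of this group
has odd order, so it cannot interchange two distinct conjugates of $x$. In
the second case the group is nilpotent. The conjugates of $x$ generate a
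subgroup with cyclic abelianization, which is therefore cyclic. In both cases
(a) shows that $x$ has only one conjugate. $\blacksquare$

\medskip
{\noindent\underline{Remark.}} The absence of commuting pairs in $X$ does not
by itself imply solvability. The class of the 7-cycle in $A_5\wr C_7$ is an
example.

\medskip
Besides coprime action and Thompson's $A\times B$ lemma \cite{Go}, we use the
results below. In them $T$ is a finite nonabelian simple group and $P$ is a
Sylow 2-subgroup of $T$.

\begin{enumerate}
\item[(G1)] ($Z_p^*$-theorem; \cite{Gl} for $p=2$, \cite{GR1} for odd $p$.)
Let an element of prime order $p$ lie in a Sylow $p$-subgroup of a finite
group $N$ and be conjugate to no other element of that subgroup. Then it is
central modulo $O_{p'}(N)$.

\item[(G2)] $T$ has a conjugacy class of involutions that is invariant under
$\Aut(T)$ \cite[Lemma 12.1]{FGS}.

\item[(G3)] The class number $\kappa(T)$ is at most $|T|^{1/2}$ \cite{GR2},
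and $|P|<|T|^{1/2}$ \cite{KLST}.

\item[(G4)] $N_T(P)=P\,C_T(P)$, unless $T$ is of Lie type in characteristic
2, or is $PSL_2(q)$ or $PSp_{2n}(q)$ with $q\equiv\pm3\pmod 8$, or is one of
${}^2G_2(q)$, $J_1$, $J_2$, $J_3$, $Suz$, $HN$ \cite{Ko}.
\end{enumerate}

The groups $A_6$, $PSU_3(3)$ and ${}^2F_4(2)'$ have self-normalizing Sylow
2-subgroups, and we do not count them as groups of characteristic 2. Standard
facts on automorphisms and local subgroups of simple groups are taken from
\cite{GLS} and \cite{At}.

\subsection{Reduction to almost simple groups}

Let $(N,X)$ be a counterexample to Theorem \ref{class} with $|N|$ minimal.
The hypothesis passes to quotients. The conclusion lifts from $N/Z(N)$ and
from $N/O_2(N)$, so $Z(N)=O_2(N)=1$. Minimality and Lemma \ref{basic}(b) give
two more properties.

\begin{enumerate}
\item[(M1)] If $x\in U<N$, then $[U,x]$ is solvable and has a normal Sylow
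2-subgroup. We denote the latter by $R(U)$. It is normal in $U$.

\item[(M2)] If $K$ is an $x$-invariant central product of quasisimple groups
and $K\la x\ra\neq N$, then $x$ centralizes $K$.
\end{enumerate}

Indeed, in (M2) the normal subgroup $[K,x]$ of $K$ is solvable, hence
central, hence trivial because $K$ is perfect.

\begin{lemma}
\label{noabelian}
$N$ has no abelian minimal normal subgroup.
\end{lemma}
{\bf Proof:} Let $W$ be such a subgroup. It has odd order. Put $\bar N=N/W$
and let $\bar R$ be the normal Sylow 2-subgroup of $\bar N'$. It is
nontrivial, since $|N'|$ is even. It acts faithfully on $W$, since
$O_2(N)=1$.

Suppose that $x$ centralizes $\bar R$. Then $\bar R$ is central in $\bar N$,
and $\bar N'=\bar R\times O$ with $|O|$ odd. The group $\bar N/O$ is
nilpotent with cyclic abelianization, so it is cyclic and $\bar R=1$, a
contradiction. By Lemma \ref{basic}(d), $s$ does not centralize $\bar R$
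either. By the $A\times B$ lemma it does not centralize $C_{\bar R}(u)$. As
$|W|$ is odd, $C_N(u)$ maps onto $C_{\bar N}(u)$. Hence some conjugate $y$ of
$x$ under $C_N(u)$ acts on $W$ differently from $x$.

Both $x$ and $y$ have 2-part $u$. Write $W=C_W(u)\oplus V$ with $V=[W,u]$. By
Lemma \ref{basic}(d), $x$ and $y$ are trivial on $C_W(u)$. They have no
nonzero fixed vectors in $V$. Let the subgroup $V\rtimes\la x,y\ra$ of $N$
act on $V$ by affine maps. The only fixed point of $x$ is $0$. For each
$v\in V$ there is a $V$-conjugate $y_v$ of $y$ whose only fixed point is $v$.
So $\Delta(x,y_v)$ interchanges $0$ and $v$. Its linear part is $\Delta(x,y)$
for every $v$, and therefore $\Delta(x,y)$ acts on $V$ as $-1$. Thus $x$ and
$y=x^{\Delta(x,y)}$ act in the same way on $V$, and so on $W$. This is a
contradiction. $\blacksquare$

\medskip
Let $M=T^r$ be a minimal normal subgroup of $N$, with $T$ nonabelian simple.
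The subgroup $[M,x]$ is nontrivial and normal in $M$, so $N=M\la x\ra$ by
(M1). Since $N/M$ is cyclic, $C_N(M)\le Z(N)=1$. Consequently $O_{p'}(N)=1$
for each prime $p$ dividing $|M|$, and every nontrivial solvable subgroup has
a proper normalizer.

\begin{lemma}
\label{r=1}
$r=1$.
\end{lemma}
{\bf Proof:} Identify the factors of $M$ in such a way that
$(t_1,\dots,t_r)^x=(t_r^a,t_1,\dots,t_{r-1})$ for some $a\in\Aut(T)$.
Elements of $M\la x^r\ra$ are $r$-tuples of automorphisms of $T$, and
$x^r=(a,\dots,a)$. Such a tuple commutes with $x$ exactly when its entries
are equal and commute with $a$.

Suppose that $r$ is even. If $a=1$, then for an involution $j\in T$ the
element $x(j,\dots,j)$ is conjugate to $x$ and commutes with it. Hence
$a\neq1$. For $t\in M$ we have $xx^t=x^2n$, where $n_i=t_{i-1}^{-1}t_i$ for
$i\ge2$. The last entry of $(xx^t)^{r/2}$ is $b=an_2n_4\cdots n_r$, and it
runs through the whole coset $aT$ as $t$ varies. By Lemma \ref{basic}(a),
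$b^m$ commutes with $a$. The subgroup generated by all these $b^m$ is
normalized by $T$, so it is trivial or contains $T$. As $a\ne1$ it is
trivial, and all elements of $aT$ have odd order. But by (G2) some $b\in aT$
centralizes an involution $j\in T$, and then $bj$ has even order.

Suppose that $r\ge3$ is odd, so that $u$ is a power of $x^r$. If
$1\neq c\in C_T(a)$ had odd order, then $\la c\ra^r$ would be centralized by
$u$ and not by $x$, contrary to Lemma \ref{basic}(d). So $C_T(a)$ is a
2-group. For $y\in X$ the element $\Delta(x,y)^r$ conjugates $x$ to $y$, and
its square commutes with $x$. It is thus a tuple $(g_1,\dots,g_r)$ with
$g_i\in a^mT$ and $g_1^2=\dots=g_r^2$. Let $\nu(h)$ be the number of square
roots of $h\in\Aut(T)$ in $a^mT$. If $g^2=g'^2$, then $g$ inverts
$g^{-1}g'$. An element $t\in T$ is inverted by at most $|C_T(t)|$ elements of
a given coset of $T$. Therefore $\sum_h\nu(h)^2\le\kappa(T)|T|$, and by (G3)
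$$
\frac{|T|^r}{|C_T(a)|}=|X|\le\sum_h\nu(h)^r\le
\Big(\sum_h\nu(h)^2\Big)^{r/2}\le|T|^{3r/4}.
$$
So $T$ has a 2-subgroup of order at least $|T|^{3/4}$, contrary to (G3).
$\blacksquare$

\begin{lemma}
\label{sylow}
(i) $u\neq1$.

(ii) $x$ normalizes a Sylow 2-subgroup $P$ of $T$, and $s$ does not
centralize $P$.
\end{lemma}
{\bf Proof:} (i) Assume that $u=1$. If $x\in U<N$, then $x$ centralizes
$[U,x]/R(U)$ by Lemma \ref{basic}(d). Lemma \ref{basic}(b) then gives
$[U,x]=R(U)$, and $|U:C_U(x)|$ is a power of 2.

Let $p$ be a prime dividing the order of $x$, and let $P_0$ be a Sylow
$p$-subgroup of $H$. Taking $U=N_N(P_0)$, we see that $P_0$ is Sylow in $U$,
and hence in $N$. By Lemma \ref{basic}(c), (G1) applies to an element of
order $p$ in $\la x\ra$. Since $Z(N)=1$, it follows that $p\nmid|T|$. Thus
$x$ acts coprimely on $T$ and normalizes a Sylow subgroup of $T$ for each
prime. It centralizes those of odd order, by Lemma \ref{basic}(d). So
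$T=C_T(x)P$ for an $x$-invariant 2-subgroup $P$. Then $X\subset P\la x\ra$,
which is absurd.

(ii) Let $P_1$ be a maximal $x$-invariant 2-subgroup of $N$ containing $u$,
and let $U=N_N(P_1)$. The product of $R(U)$ with a Sylow 2-subgroup of
$C_U(x)$ is an $x$-invariant Sylow 2-subgroup of $U$. It contains $P_1$, so
it equals $P_1$. Hence $P_1$ is Sylow in $N$. If $s$ centralized $P_1$, then
$P_1\le H$ by Lemma \ref{basic}(d). The involution in $\la u\ra$ would then
be central in $N$, by Lemma \ref{basic}(c) and (G1). So
$1\ne[P_1,s]=[P_1,s,s]\le T$, and we take $P=P_1\cap T$. $\blacksquare$

\subsection{Almost simple groups}

\begin{lemma}
\label{list}
Either $T$ is one of the exceptions in (G4), or $T=P\Omega_8^+(q)$ with $q$
odd and $s$ induces a symmetry of order 3 of the Dynkin diagram.
\end{lemma}
{\bf Proof:} If $N_T(P)=PC_T(P)$, then $N_{\Aut(T)}(P)/PC_{\Aut(T)}(P)$ is
the quotient of $\Out(T)$ by the image of $C_{\Aut(T)}(P)$. The element $s$
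is nontrivial in it. So $\Out(T)$ is not a 2-group, and outside the
exceptions $T$ is of Lie type in odd characteristic.

A field automorphism of odd order has a fixed subgroup of odd index, so it
centralizes a Sylow 2-subgroup. Outer diagonal automorphisms of odd order
occur only in types $A_n$, ${}^2A_n$, $E_6$ and ${}^2E_6$. In the first two
types a Sylow 2-subgroup preserves a decomposition of the natural module with
a summand of 2-power dimension. In the last two it lies in a Levi subgroup of
type $D_5$. Scalars on that summand, respectively the central torus of that
Levi subgroup, centralize the Sylow subgroup and represent all these
automorphisms. Only triality remains. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{class}.} We exclude the groups of Lemma
\ref{list} in turn. Recall that $u\neq1$ and $s\neq1$.

\smallskip
{\bf Characteristic 2.} Let $B=N_T(P)$. We have
$N_{\Aut(T)}(P)=P\rtimes(A\rtimes\Sigma)$, where $A$ is the group of diagonal
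automorphisms, which has odd order, and $\Sigma$ is the group of field and
graph automorphisms. After conjugating by an element of $P$ we may assume
that $s\in A\Sigma$. Then $s$ permutes the root subgroups.

Suppose that $x$ is intransitive on the simple roots of the $BN$-pair of $T$.
For each orbit $J$ the parabolic subgroup $P_J\supset B$ is proper and
$x$-invariant. By (M1), $[P,s]\le R(P_J\la x\ra)\cap T\le O_2(P_J)$. Hence
$s$ centralizes the simple root subgroups belonging to $J$. This holds for
all $J$, so $s=1$, a contradiction.

Thus $T$ is one of $PSL_2(q)$, $Sz(q)$, $PSU_3(q)$, $PSL_3(q)$, $Sp_4(q)$
with $q=2^f$, and in the last two cases $u$ interchanges the simple roots.
Let $f'$ be the odd part of $f$. The group $\Sigma$ is abelian. Its Sylow
2-subgroup centralizes a cyclic subgroup of $B/P$ of order $2^{f'}-1$, on
which the odd part of $\Sigma$ acts faithfully. By Lemma \ref{basic}(d), $s$
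centralizes this subgroup. So $s\in A$.

The longest element $w_0$ of the Weyl group maps $s$ to a power of $s$. For
$PSL_2$, $Sz$ and $Sp_4$ it inverts $A$. For $PSU_3$ the group $A$ is cyclic.
For $PSL_3$ it acts on $A$ as the graph automorphism followed by inversion,
while $u$ fixes $s$ and acts on $PA/P$ as the graph automorphism followed by
a power map. By Lemma \ref{basic}(c), $w_0$ centralizes $s$.

This leaves $PSL_3(q)$ and $PSU_3(q)$ with $q\ge4$ and
$s={\rm diag}(\alpha,\beta,\alpha)$, $\alpha\ne\beta$. Here $C_T(s)$ has a
characteristic subgroup $K\cong SL_2(q)$ containing $Z(P)$, and $x$
centralizes $K$ by (M2). So the image of $u$ in $\Sigma$ acts trivially on
$\F_q$. The only nontrivial element of $\Sigma$ with this property inverts
$s$. Hence the image is trivial and $u\in C_P(K)=1$, a contradiction.

\smallskip
{\bf Sporadic groups.} For $J_1$, $J_2$, $J_3$, $Suz$ and $HN$ the element
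$s$ lies in $N_T(P)$ and has order 3, or order 7 in $J_1$. All such elements
are conjugate to their inverses \cite{At}. This contradicts Lemma
\ref{basic}(c).

\smallskip
{\bf Rank one in odd characteristic.} For $PSL_2(q)$ with
$q\equiv\pm3\pmod8$ we have $N_{\Aut(T)}(P)\cong S_4\times C_f$ with $f$ odd.
The component of $s$ in $S_4$ is a 3-cycle, so $s$ cannot commute with $u$.
For ${}^2G_2(q)$ with $q\ge27$, the group $\Out(T)$ has odd order and $P$ is
elementary abelian. So $u$ is an involution in $P$, and
$P\le C_T(u)=\la u\ra\times PSL_2(q)$. Then $x$ centralizes $P$ by (M2),
contrary to Lemma \ref{sylow}.

\smallskip
{\bf Symplectic groups.} Let $T=PSp_{2n}(q)$ with $n\ge2$ and
$q\equiv\pm3\pmod 8$. The group $PSp_4(3)\cong PSU_4(2)$ has been treated
already. The preimage of $P$ in $Sp_{2n}(q)$ is the wreath product of $Q_8$
with a Sylow 2-subgroup of $S_n$, acting on an orthogonal sum of $n$ planes.
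These planes are exactly the two-dimensional spaces ${\rm Im}(g-1)$ with $g$
of order 4 in this preimage. So $x$ permutes them and normalizes the image
$K$ of $SL_2(q)^n$. If $q>3$, then (M2) gives $x\in C_{\Aut(T)}(K)=Z(K)$, and
$s=1$.

Let $q=3$ and $n\ge3$. Then $s\in T$, and $s$ fixes each plane because Sylow
2-subgroups of $S_n$ are self-normalizing. So $s$ centralizes
$Z(K)=\{\pm1\}^n/\{\pm1\}$, and $Z(K)\le H$ by Lemma \ref{basic}(d). As
$n\ge3$, it follows that $u$ fixes each plane. Lift $s$ to an isometry of odd
order and $u$ to a similitude. These lifts commute. On each plane $s$ is
either a transvection or the identity. In the second case $u$ centralizes the
corresponding $Q_8$, again by Lemma \ref{basic}(d). In both cases $u$ acts on
the plane as $\pm1$. Thus $1\ne u\in Z(K)$. Some permutation of the planes
moves $u$ to another element of $Z(K)\le H$, contrary to Lemma
\ref{basic}(c).

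\smallskip
{\bf Triality.} Let $T=P\Omega_8^+(q)$ with $q$ odd. Here $Z(P)$ has order 2.
Its centralizer has a characteristic subgroup $K$ which is a central product
of four copies of $SL_2(q)$, and $s$ permutes three of them cyclically. If
$q>3$ this contradicts (M2).

Let $q=3$. Since $u$ commutes with $s$, it normalizes each factor. The three
permuted factors give an $x$-invariant section $A_4^3$. On its quotient
$C_3^3$ the element $u$ acts as a scalar and $s$ acts nontrivially. By Lemma
\ref{basic}(d) the scalar is $-1$. So $u$ induces on each $A_4$ an odd
element of $\Aut(A_4)=S_4$. The element $s^3$ has odd order and commutes with
$u$, so it acts trivially on each $A_4$. Now $s$ centralizes a diagonal
four-group in $O_2(A_4^3)$ and $u$ does not. This contradicts Lemma
\ref{basic}(d), and the proof is complete. $\blacksquare$

\section{Solutions of even order}
\subsection{Extensions of transitive affine actions}

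To use (S3) we need regular affine actions. We shall obtain them from
transitive ones by adjoining modules to $N$ until the point stabilizer
disappears. The order of $S$ depends on these modules, so they have to be
prescribed in advance. We achieve this by an equivariant form of Higman's
linearization trick \cite{Hi}.

Let $N$ be a finite group and let $\rho:N\to GL(W_0)$ be a nonzero
representation over $\F_p$. All vector spaces below are finite dimensional
over $\F_p$. Let $Z$ be the subgroup of those $z\in N$ for which $\rho(z)$ is
a scalar $\varepsilon(z)$.

\begin{definition}
A function $F$ from $N$ to a vector space is linear if its coordinates are
linear combinations of the matrix entries of $\rho(n)^{-1}$. It is
homogeneous if $F(zn)=\varepsilon(z)^{-1}F(n)$ for all $z\in Z$, $n\in N$.
\end{definition}

\begin{lemma}
\label{linear}
Every homogeneous matrix valued function on $N$ has the form $bd^{-1}c$,
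where $b$, $c$, $d$ are linear matrix valued functions and $d(n)$ is
invertible for all $n$.
\end{lemma}
{\bf Proof:} Functions of this form make up a vector space, as block diagonal
matrices $d$ show. The form is also preserved by multiplication by constant
matrices. So it suffices to treat scalar functions.

Put $e(n)=\rho(n)^{-1}$. An entry $\xi ev$ of $e$, where $v$ is a vector and
$\xi$ a covector, equals $(\xi e)e^{-1}(ev)$. If $f$ is an entry of $e$, then
$$
(bd^{-1}c)(\xi e^{-1}v)f=
\begin{pmatrix}b&0\end{pmatrix}
\begin{pmatrix}d&-c\xi\\0&e\end{pmatrix}^{-1}
\begin{pmatrix}0\\vf\end{pmatrix}.
$$
So our space is a module over the algebra generated by the products of an
entry of $e^{-1}$ with an entry of $e$. This algebra contains $1$ and
separates the cosets of $Z$, hence consists of all functions on $N/Z$. The
entries of $e$ have no common zero, so they generate all homogeneous
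functions over it. $\blacksquare$

\begin{lemma}
\label{extension}
Let a finite group $G$ act affinely and transitively on $N$, and let $H$ be
the stabilizer of $1$. Assume that $\rho\circ\lambda_g\cong\rho$ for all $g$.
Let $M$, $Q$ be $\F_pG$-modules with $M$ projective, let $f:M\to Q$ be an
injective $H$-homomorphism with cokernel of order $p$, and let $\beta:G\to Q$
satisfy $\beta(gh)=\beta(g)+g\beta(h)$. Suppose that

(i) $\beta$ maps $H$ onto $Q/f(M)$;

(ii) the function $F:N\to\Hom(M,Q)$, $F(g\cdot1)=gfg^{-1}$, is homogeneous.

\noindent Then there are a nonzero quotient $W$ of a direct sum of copies of
$W_0$ and a finite group $\tilde G$ with a surjection $\tilde G\to G$, such
that $\tilde G$ acts affinely and transitively on $W\rtimes N$. Its point
stabilizer maps isomorphically onto a subgroup of index $p$ in $H$. The
linear part of an element over $g$ agrees on $N$ with $\lambda_g$, up to
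conjugation by an element of $W$.
\end{lemma}
{\bf Proof:} As $M$ is projective, $id_M=\sum_{g\in G}g\theta g^{-1}$ for
some linear operator $\theta$. By Lemma \ref{linear} we can write
$F\theta=bd^{-1}c$, where $d$ acts on an auxiliary space $D$. Since
$F(g\cdot n)=gF(n)g^{-1}$, we get
\begin{equation}
\label{trace}
F(n)=\sum_{g\in G}g\,(bd^{-1}c)(g^{-1}\cdot n)\,g^{-1}.
\end{equation}
Let $\tilde D$ be the space of families $(\delta_g)_{g\in G}$ in $D$, with
$(h\delta)_g=\delta_{h^{-1}g}$. Put $\tilde M=M\oplus\tilde D$ and
$\tilde Q=Q\oplus\tilde D$, and define $\tilde F(n):\tilde M\to\tilde Q$ by
$$
\tilde F(n)(\mu,\delta)=\Big(\sum_g g\,b(g^{-1}\cdot n)\delta_g,\ \
\big(c(g^{-1}\cdot n)g^{-1}\mu-d(g^{-1}\cdot n)\delta_g\big)_g\Big).
$$
The function $\tilde F$ is linear, by the assumption on $\rho$, and
$\tilde F(g\cdot n)=g\tilde F(n)g^{-1}$. For a given $\mu$ the second
component vanishes for exactly one $\delta$, and then the first one equals
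$F(n)\mu$ by (\ref{trace}). Hence $\tilde F(1)$ is injective and its image
meets $Q$ in $f(M)$.

Let $W$ be the space of linear functions $N\to\tilde Q$, with
$(nw)(n')=w(n^{-1}n')$. It is a sum of quotients of $W_0$. Extend $\lambda_g$
to an automorphism of $W\rtimes N$ by $(\lambda_gw)(n)=g\,w(\lambda_g^{-1}n)$,
and extend the affine action by $g\cdot\nu=(g\cdot1)\lambda_g(\nu)$. For
$\mu\in\tilde M$ let $\iota(\mu)\in W$ be the function
$n\mapsto\tilde F(n)\mu$. Conjugation by $g$ takes left multiplication by
$\iota(\mu)$ to left multiplication by $\iota(g\mu)$, by the equivariance of
$\tilde F$. It takes right multiplication by $w$ to right multiplication by
$\lambda_gw$. Therefore $(\tilde M\times W)\rtimes G$ acts affinely on
$W\rtimes N$ by
$$
(\mu,w,g)\cdot\nu=\iota(\mu)\,(g\cdot\nu)\,w,
$$
with linear parts $\nu\mapsto w^{-1}\lambda_g(\nu)w$.

Let $\tilde G$ consist of the triples with $w(1)=\beta(g)$. It is a subgroup,
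because $\beta$ is a cocycle. Evaluation at $1$ maps $W$ onto $\tilde Q$, so
$\tilde G$ maps onto $G$ and $|\tilde G|=|W||G|/p$. A triple in $\tilde G$
fixes $1$ exactly when $g\in H$, $w=-\iota(\mu)$ and
$\beta(g)=-\tilde F(1)\mu$. So the stabilizer is isomorphic to
$\{h\in H\mid\beta(h)\in f(M)\}$, which has index $p$ in $H$ by (i). The
orbit of $1$ thus has $|W||N|$ elements. $\blacksquare$

\subsection{Non-solvable structure groups}

\begin{theorem}
\label{even}
Let $m$ be even and prime to 3, and let $m/2$ be composite. There is an
indecomposable injective solution with $S^m=id$ such that $A_X$ is solvable
and $G_X$ maps onto $L=GL_3(2)$.
\end{theorem}
{\bf Proof:} Write $m=ld$ with $l\ge4$ even and $d\ge2$. We denote cyclotomic
polynomials by $\Phi_j$.

\smallskip
{\bf The initial action.} Let $V=\F_2^3$ and $\Omega=V\setminus\{0\}$. The
group $L$ has a transitive affine action on $V$ with the natural linear part
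\cite[Section 4]{By}. Let $\gamma:L\to V$ be its translation part. Its point
stabilizer $H_0$ is the Frobenius group of order 21.

Let $N_0=(\Z/m)^\Omega$ with basis $t_v$, $v\in\Omega$, permuted by $L$.
Define $\sigma:N_0\to V$ by $\sigma(t_v)=v$. The group
$$
G_0=\{(n,g)\in N_0\rtimes L\mid\sigma(n)=\gamma(g)\}
$$
maps onto $L$ and is transitive on $N_0$ with stabilizer $H_0$. We shall
apply Lemma \ref{extension} with $p=3$ to get $(G_1,N_1)$ with stabilizer of
order 7, and then with $p=7$ to get a regular action of $G_2$ on $N_2$.

\smallskip
{\bf The module $Q$.} At either step the stabilizer $H$ embeds in $L$ and
contains a Sylow $p$-subgroup of $L$. There are $\F_pL$-modules $Q_0$ and
$\Pi$, with $\Pi$ a direct summand of $\F_pL$, such that
$$
H^1(L,Q_0)\neq0,\qquad Q_0|_H\cong\F_p\oplus\Pi|_H.
$$
For $p=3$ take $Q_0=\Ind_{S_4}^L({\rm sgn})$, where $S_4$ is the stabilizer
of a point of $\Omega$, and let $\Pi$ be the sum zero submodule of
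$\F_3\Omega$. For $p=7$ take $Q_0=\Ind_{H_0}^L\chi$, where $\chi$ is the
linear part of a faithful affine action of $H_0$ on $\F_7$, and let
$\Pi=\F_7\Omega$. The two displayed properties follow from Shapiro's lemma
and Mackey's formula. In both cases $\Pi$ is cyclic, and free over a Sylow
$p$-subgroup, so it is a summand of $\F_pL$.

Suppose that $M$ is free over $H$ and has dimension $168j$. Choose $\Pi'$
with $\Pi\oplus\Pi'\cong(\F_pL)^j$ and put $Q=Q_0\oplus\Pi'$. Then
$Q|_H\cong\F_p\oplus M|_H$, and this defines $f$. Let $\beta$ be the pullback
of a cocycle with nonzero class in $H^1(L,Q)$. That class remains nonzero on
$H$, and $H^1(H,M)=0$. So $\beta$ induces a nonzero homomorphism
$H\to Q/f(M)$, which is condition (i) of Lemma \ref{extension}. It remains to
choose $W_0$ and $M$ at each step.

\smallskip
{\bf The step $p=3$.} Let $W_0=\bigoplus_{v\in\Omega}\F_3[t]/(\Phi_l)$, where
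$t_v$ acts by $t$ on the $v$-th summand and trivially on the others. The
group $Z$ consists of the vectors whose coordinates are all congruent to $0$,
or all congruent to $l/2$, modulo $l$. Since $l$ is even and
$\sum_{v\in\Omega}v=0$, we have $\sigma(Z)=0$. So $Z$ is a normal subgroup of
$G_0$ which acts on $N_0$ by translations and trivially on $Q$. Take
$M=\Ind_Z^{G_0}\varepsilon$. It is projective because $3\nmid|Z|$, it is free
over $H_0$, and 168 divides its dimension. The group $Z$ acts on it by
$\varepsilon$, which gives condition (ii).

We obtain $N_1=\prod_vK_v$ with $K_v=U_v\rtimes\la t_v\ra$. Here $U_v$ is a
nontrivial elementary abelian 3-group annihilated by $\Phi_l(t_v)$. The
conjugacy class of $t_v$ is $U_vt_v$, and it generates $K_v$. All its
elements have the same $l$-th power $z_v$, which has order $d$ and generates
the center of $K_v$. The linear parts of $G_1$ permute these seven classes.

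\smallskip
{\bf The step $p=7$.} Define $K_v$-modules
$$
A_v=\big[\,\F_7K_v/(\Phi_d(z_v)),\ U_v\,\big],\qquad B_v=\F_7[t]/(\Phi_l),
$$
where $U_v$ acts trivially on $B_v$ and $t_v$ acts on it by $t$. Let
$W_0=\bigoplus_v(A_v\oplus B_v)$, with $K_v$ acting only on the $v$-th
summand. The isomorphism class of $W_0$ is preserved by the linear parts of
$G_1$.

Both $U_v$ and $\la z_v\ra$ act faithfully on $A_v$. For the latter this
holds because reduction modulo 7 is injective on finite groups of integer
matrices. Every minimal normal subgroup of $K_v$ lies in one of these two
subgroups, so $W_0$ is faithful. A scalar element is therefore central in
$N_1$, and so is trivial on $B_v$. Hence $Z=1$, condition (ii) is vacuous,
and we take $M=\F_7G_1$.

\smallskip
{\bf The solution.} We now have a regular affine action of $G_2$ on the
solvable group $N_2=W\rtimes N_1$. Let $X$ be the union of the conjugacy
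classes of the elements $t_v$ in $N_2$. The linear parts of $G_2$ permute
these classes transitively. Since $\Phi_l(1)\in\{1,2\}$, we have
$[W_0,N_1]=W_0$, so $X$ generates $N_2$. By (S3), $X$ carries an
indecomposable injective solution with $A_X$ solvable and with $G_X$ mapping
onto $L$.

It remains to show that $(xy)^{m/2}$ commutes with $x$ and $y$ for all
$x,y\in X$, since then $(S')^m=id$. We may check this in a group
$\prod_v(A_v\oplus B_v)^n\rtimes K_v$ that maps onto $N_2$. Elements of
different classes lie in different factors and commute. Let $x$ and $y$ be
conjugates of $t_v$. As $l\ge4$, the polynomial $\Phi_l$ divides
$1+t^2+\dots+t^{l-2}$. Hence $(xy)^{l/2}=az_v$ with $a\in A_v^n$. As $d\ge2$,
the element $1+z_v+\dots+z_v^{d-1}$ annihilates $A_v$. Therefore
$(xy)^{m/2}=(az_v)^d=1$. $\blacksquare$

\begin{theorem}
\label{final}
Let $m$ be a positive integer which is not of the form $2\ell$ with
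$\ell\neq3$ prime. Then all solutions with $S^m=id$ have solvable structure
groups if and only if $m$ is odd or $m=2$.
\end{theorem}
{\bf Proof:} The case $m=2$ is proved in \cite[Section 2.7]{ESS}, and odd $m$
are covered by Theorem \ref{odd}. Suppose that $6$ divides $m$. The solution
$S(x,y)=(xyx^{-1},x)$ on the transpositions of $S_5$ is indecomposable and
satisfies $S^6=id$, and its structure group maps onto $S_5$. Theorem
\ref{even} covers all remaining $m$. $\blacksquare$

\end{document}
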